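\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\ga}{\mathbb{G}_{\mathrm{a}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\newcommand{\brnr}{\Br_{\mathrm{nr}}}
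\newcommand{\bral}{\Br_{\mathrm{al}}}
\newcommand{\brnral}{\Br_{\mathrm{nr,al}}}
\newcommand{\shac}{\Sha^1_{\mathrm{cyc}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\title{Unramified Brauer group of homogeneous spaces with non-reduced finite stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group scheme over a field $k$ of characteristic $p>0$, embedded in a semisimple simply connected group $G'$, and let $M$ be its character group. We study the $p$-primary part of the whole unramified Brauer group of $G\backslash G'$. We show that, modulo constants, it equals $\shac(k,M)\{p\}$ in three cases: when $G^0$ is solvable; when $G$ has height one; and, for perfect $k$, when $G^0$ is an extension of a group of height one by a solvable group. For every other finite group scheme over a perfect field we bound the exponent of the difference.\\

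Key words: Brauer group, homogeneous spaces, finite group schemes, restricted Lie algebras, wild ramification.
\end{abstract}

\section{Introduction}
The unramified Brauer group $\brnr V$ of a smooth variety $V$ over a field $k$ obstructs the rationality of $V$ and, over a global field, it obstructs weak approximation. For the quotient $V=G\backslash G'$ of a semisimple simply connected group by a finite subgroup, these two questions are versions of the problems of Noether and of Grunwald. One therefore wants to compute $\brnr V$ from the group $G$.

Over $\mathbb{C}$ this was done by Bogomolov \cite{Bog}. Let $M$ be the character group of $G$. For abelian $G$ in characteristic $0$, the algebraic part $\brnral V$ is $\shac(k,M)$, by work of Borovoi, Demarche and Harari \cite{BDH}. For non-abelian $G$ it can be larger. Lucchini Arteche \cite[Th\'eor\`emes 4.5 and 4.15]{LA14} computed it in terms of ``norms'' of elements of $G$, over finite fields and fields of characteristic $0$, when the order of $G$ is invertible in $k$. His formula was later extended to stabilizers of positive dimension \cite{LA15}. Transcendental classes were treated by Colliot-Th\'el\`ene \cite{CT}, Lucchini Arteche \cite{LA19}, Loughran and Santens \cite{LS}, and Lagarde \cite{Lag}. The whole group $\brnr V$ is thus known when the order of $G$ is invertible.

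These formulas do not cover the $p$-primary torsion in characteristic $p$. There $G$ need not be reduced, its Schur multiplier can be infinite, and ramification is no longer measured by residues. The $p$-primary torsion is understood for classifying spaces of tori and of connected reductive groups \cite{BM}. Over an algebraically closed field it also vanishes when the classifying space is retract rational. Otabe \cite{Ot} proved retract rationality for trigonalizable groups, for Frobenius kernels of special groups, and for certain groups of Witt type. The recent preprint \cite{UDF} studies the rationality problem with another invariant, unramified differential forms.

The aim of this article is to compute the $p$-primary part. Let $h$ be the height of $G^0/R$, where $R$ is the largest infinitesimal solvable normal subgroup of $G$. Our main result (Theorem \ref{main}) is the formula
\begin{equation}\label{formula}
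(\brnr V/\Br k)\{p\}=\shac(k,M)\{p\}.
\end{equation}
We prove it over any field if $h=0$. We prove it for $h=1$ if $k$ is perfect, or if the group of geometric components of $G$ has no quotient of order $p$. In particular it holds for the group attached to any restricted Lie algebra over any field. The left side of \eqref{formula} includes the transcendental classes. So at the prime $p$ these stabilizers behave like abelian ones: there is no Bogomolov multiplier, and the norms play no role. There is no restriction on $p$, and we use neither resolution of singularities nor the classification of simple Lie algebras.

For $h\geq 2$, under the same hypothesis as for $h=1$, we only prove that the quotient of the two sides of \eqref{formula} is killed by $p^{h-1}$. We do not know whether it is always zero.\\

As in \cite{CTK}, \cite{BDH} and \cite{LA14}, we pass to a procyclic Galois group and evaluate Brauer classes at points over Laurent series fields. Section \ref{sec local} prepares this. Section \ref{sec formulas} contains the results, in the following order:
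\begin{itemize}
\item[\S\ref{sec tame}:] the formula of \cite{LA14} for $(\brnral V)\{p'\}$, with no hypothesis on $G$ (a routine adaptation, included for completeness);
\item[\S\ref{sec solv}:] a local duality theorem for solvable finite group schemes;
\item[\S\ref{sec main}:] the formula \eqref{formula}.
\end{itemize}
To go beyond solvable groups, we apply the duality theorem to a Cartan subgroup whose local Galois action is as wildly ramified as possible. Section \ref{sec appl} gives applications and an example. Two appendices supply the tools for constructing this Cartan subgroup and exploiting it. Appendix \ref{app cover} shows that a unirational Galois cover has a local point whose monodromy is a Sylow $p$-subgroup. Appendix \ref{app lie} contains two lemmas on restricted Lie algebras.

\section{Notations and conventions}\label{sec not}
The field $k$ has characteristic $p>0$. We write $k^s\subset\bar k$ for a separable and an algebraic closure, $\Gamma_k$ for the absolute Galois group, and $k_\sigma\subset k^s$ for the fixed field of $\sigma\in\Gamma_k$. Cohomology is fppf cohomology. The group $\shac(k,M)$ consists of the classes of $H^1(k,M)$ which vanish over every $k_\sigma$. We write $A\{p\}$ and $A\{p'\}$ for the $p$-primary and prime-to-$p$ torsion of an abelian group $A$. A variety is \emph{unirational} if it is dominated by an affine space, possibly inseparably.

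A finite group over a field means a finite group scheme. Subgroups, normality and invariance are understood in the sense of schemes. We write $G^0$ for the identity component and $\Pi=(G/G^0)(k^s)$. The functor $\hat G=\underline{\Hom}(G,\gm)$ is a finite scheme, namely the spectrum of the largest commutative quotient of the group algebra; this holds over any base. We put $M=\hat G(k^s)$. The identity component and the derived subgroup of a normal subgroup are normal, and so is the largest subgroup of multiplicative type of a commutative normal subgroup. The \emph{height} of an infinitesimal group is the least $h\geq0$ such that the $h$-th Frobenius kills it. Groups of height $\leq1$ are equivalent to restricted Lie algebras, and homomorphisms from such a group to an algebraic group correspond to homomorphisms of restricted Lie algebras \cite[II, \S7]{DG}.

We write ${}_xS$ for the twist of $S$ by a torsor $x$. A point of a quotient $G\backslash G'$ is often identified with the $G$-torsor above it. A central extension $1\to Z\to E\to Q\to1$ over a field $K$ has a coboundary $\delta:H^1(K,Q)\to H^2(K,Z)$. If $x'$ corresponds to $x''$ under the twisting bijection $H^1(K,{}_xQ)\to H^1(K,Q)$, then \cite[IV, 4.3]{Gi}
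\begin{equation}\label{twist}
\delta(x'')=\delta(x)+\delta(x').
\end{equation}

Throughout, $G$ is a finite subgroup of a semisimple simply connected $k$-group $G'$, and $V=G\backslash G'$. This variety is smooth and geometrically integral. A class in $\Br V$ is \emph{unramified} if it comes from $\Br A$ for every discrete valuation ring $A\supset k$ with fraction field $k(V)$. This property is preserved by dominant pull-back and by extension of the base field. By purity \cite{Ce}, $\brnr V$ is the Brauer group of any smooth compactification, if one exists. We identify $\Br V/\Br k$ with the \emph{normalized} classes, which are those vanishing at the base point. The normalized classes killed by $k^s$ form $\bral V$, and the unramified ones among them form $\brnral V$.

Let $K$ be a henselian field with a valuation of rank one, and let $Y$ be a smooth integral $K$-variety. Smooth morphisms are open on $K$-points, and a proper closed subvariety of $Y$ is nowhere dense in $Y(K)$. The fibre of a finite \'etale cover or torsor is locally constant on $Y(K)$, up to isomorphism. So is the value of a class in $H^2(Y,Z)$, for $Z$ of multiplicative type. Indeed, these objects become constant over the henselization at a given $K$-point (in the last case, resolve $Z$ by tori).

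\section{Unramified classes and local points}\label{sec local}
The group $\Br V$ has many $p$-torsion classes unrelated to $G$. We first check that the unramified ones come from the classifying stack $BG=[V/G']$.

\begin{pro}\label{ext}
The map $H^j(BG,\gm)\to H^j(V,\gm)$ is bijective for $j\leq1$. For $j=2$ it is injective, and its image contains $\brnr V$.
\end{pro}

\begin{proof}
For every field $K\supset k$ we have $K[G']^*=K^*$ and $\Pic G'_K=0$ \cite[\S6]{San}. Hence the unit section induces $H^j(V\times G'^i,\gm)\simeq H^j(V,\gm)$ for $j\leq1$. In the descent spectral sequence
\[E_1^{i,j}=H^j(V\times G'^i,\gm)\Rightarrow H^{i+j}(BG,\gm),\]
the rows $j=0,1$ therefore come from constant cosimplicial groups. This proves the first assertion. It also identifies $H^2(BG,\gm)$ with the classes in $\Br V$ whose pull-backs to $V\times G'$ by the action and by the projection agree.

Let $\alpha\in\brnr V$ and $K=k(V)$. The pull-back of $\alpha$ to $G'_K$ by the action is unramified over $K$. It vanishes over $K^s$, since $G'_{K^s}$ is rational and projective spaces over $K^s$ have trivial Brauer group. By the Hochschild--Serre spectral sequence it comes from $\Br K$. Evaluation at $1$ shows that the two pull-backs agree on $G'_K$, hence on $V\times G'$.
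\end{proof}

In particular $\Pic V_{k^s}=M$ and $\bral V=H^1(k,M)$. The normalized classes of $H^2(BG,\gm)$ are the central extensions of $G$ by $\gm$. So a normalized class $\alpha\in\brnr V$ killed by $p^n$, with $n\geq1$, is obtained from a central extension
\begin{equation}\label{E}
1\to Z\to E\to G\to1,\qquad Z=\mu_{p^n},
\end{equation}
by pushing out along the inclusion $\iota:Z\to\gm$. For any field $K\supset k$ and $x\in V(K)$ we have $\alpha(x)=\iota_*\delta(x)$. Moreover $\alpha$ vanishes on $V_K$ if and only if $\iota$ extends to a character of $E_K$.

\begin{lem}\label{eval}
Let $\kappa$ be a field with $\Br\kappa=0$, and let $k\to\kappa[[t]]$ be any ring homomorphism. Then every $\alpha\in\brnr V$ vanishes on $V(\kappa((t)))$.
\end{lem}

\begin{proof}
The field $\kappa((t))$ contains a copy of $k((t))$, so it has infinite transcendence degree over $k$. Using \'etale coordinates, we can approximate a given point by a point $x$ lying over the generic point of $V$. This does not change the value of $\alpha$. The ring $k(V)\cap\kappa[[t]]$ is then $k(V)$ or a discrete valuation ring containing $k$. So $\alpha(x)$ comes from $\Br\kappa[[t]]=\Br\kappa=0$.
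\end{proof}

We now fix the fields used at the prime $p$. Let $\kappa$ be a perfect field of characteristic $p$ with $\Gamma_\kappa\simeq\Z_p$, over which every geometrically integral variety has a rational point. Put
\[F=\bigcup_{p\nmid m}\kappa((t^{1/m})).\]
This field is henselian, and $\Br F\simeq\Q_p/\Z_p$. The group $\Gamma_F$ is a pro-$p$-group, which is free of infinite rank by Artin--Schreier theory. We have $\Omega^1_{F/\F_p}=F\,dt$, and $F^p$ is closed in $F$ with empty interior.

Suppose that $\Gamma_k$ is a procyclic pro-$p$-group. Then we can choose $\kappa\supset k$ with $\Gamma_\kappa\to\Gamma_k$ surjective \cite[Theorem 23.1.1]{FJ}. A \emph{lifting} is a ring homomorphism $j:k\to\kappa[[t]]$ which reduces to the inclusion modulo $t$. It makes $F$ an extension of $k$, in which $k$ is separably closed. Non-constant liftings are only needed when $k$ is imperfect. By \cite[4.7]{BT} we have $H^1(F,G')=1$, so every $G$-torsor over $F$ comes from $V(F)$. Hence, by Lemma \ref{eval}, for every lifting and every extension \eqref{E} giving an unramified class,
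\begin{equation}\label{vanish}
\delta:H^1(F,G)\to H^2(F,Z)\quad\text{is the zero map.}
\end{equation}

\begin{lem}\label{lifting}
In this situation, let $S$ be a finite $k$-scheme with $S(k)=\emptyset$. There is a sequence of liftings, converging pointwise to the constant lifting, for each of which $S(F)=\emptyset$.
\end{lem}

\begin{proof}
A residue field of $S$ which embeds in $F$ over $k$ is purely inseparable over $k$. In each purely inseparable residue field choose an element $a^{1/p}$ with $a\in k\smallsetminus k^p$. As $\kappa$ is infinite, some derivation $d:k\to\kappa$ vanishes at none of these finitely many $a$. As $k$ is formally smooth over $\F_p$, there is a lifting $j$ with $j(u)\equiv u+d(u)t \pmod{t^2}$. Compose $j$ with $t\mapsto t^m$, for $m\to\infty$ prime to $p$. Under these liftings no $a$ becomes a $p$-th power in $F$.
\end{proof}

The next two lemmas allow us to pass from $F$-points to generic points.

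\begin{lem}\label{general}
Let $Y$ be a smooth integral $F$-variety and $\cS\to Y$ a finite morphism. For $y$ in a dense subset of $Y(F)$, every $F$-point of $\cS$ above $y$ lies on an irreducible component of $\cS_{\mathrm{red}}$ which is dominant and generically \'etale over $Y$.
\end{lem}

\begin{proof}
It suffices to show that the image of $\cS(F)$ is nowhere dense when $\cS$ is integral, dominant and not generically \'etale. After shrinking $Y$, the map factors through a connected finite \'etale cover $Y_1$ carrying a function $g$ which is a $p$-th power on $\cS$ but not in $F(Y_1)$. Locally on $Y(F)$, the map $Y_1(F)\to Y(F)$ is a trivial finite covering. So it suffices to show that the closed set $\{y\in Y_1(F): g(y)\in F^p\}$ has empty interior.

If $g:Y_1\to\mathbb{A}^1$ is generically smooth, this follows from the openness of smooth maps. Otherwise the absolute differential of $g$ is $g_0\,dt$ with $g_0\neq0$, and the set lies in the zero locus of $g_0$.
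\end{proof}

\begin{lem}\label{generic}
Let $Q$ be a finite subgroup of a smooth connected affine $F$-group $Q'$, and let $\eta$ be the generic point of $Q\backslash Q'$. Let $Q$ act on a finite $F$-scheme $S$. Then every $F(\eta)$-point of ${}_\eta S$ comes from a $Q$-invariant $F$-point of $S$.
\end{lem}

\begin{proof}
Such a point is a $Q$-equivariant rational map $Q'\dashrightarrow S$. It factors through an $F$-point, because $F$ is algebraically closed in $F(Q')$.
\end{proof}

\section{Formulas for the group $\brnr$ of homogeneous spaces}\label{sec formulas}

\subsection{An algebraic formula away from $p$}\label{sec tame}
Let $q$ be the prime-to-$p$ cyclotomic character of $\Gamma_k$. For $\sigma\in\Gamma_k$ and $b\in\Pi$ of order prime to $p$, put $\varphi_\sigma(b)={}^{\sigma^{-1}}b^{q(\sigma)}$. Following \cite{LA14}, let $m>0$ be minimal such that $\varphi_\sigma^m(b)$ is conjugate to $b$, and let $N_\sigma(b)$ be the image of $\prod_{i=0}^{m-1}\varphi_\sigma^i(b)$ in $\Pi^{\mathrm{ab}}$. Note that $M\{p'\}=\Hom(\Pi,(k^s)^*)$.

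\begin{pro}\label{tame}
Let $k$ and $G$ be arbitrary. The class $\alpha$ of a cocycle $a\in Z^1(k,M\{p'\})$ is unramified if and only if $a_\sigma(N_\sigma(b))=1$ for all $\sigma\in\Gamma_k$ and all $b\in\Pi$ of order prime to $p$.
\end{pro}

\begin{proof}
The cocycle relation gives $a_{\sigma^m}(b)=a_\sigma(\prod_{i<m}\varphi^i_\sigma(b))$, and $\varphi_{\sigma^m}=\varphi_\sigma^m$. So the condition is equivalent to the following one (compare \cite[\S3]{HW}): $a_\sigma(b)=1$ whenever $b$ has order prime to $p$ and is conjugate to $\varphi_\sigma(b)$.

Let $K$ be a complete discretely valued field whose valuation ring contains $k$. A point $x\in V(K)$ gives a cocycle $c:\Gamma_K\to\Pi$, and $\alpha(x)$ is the cup product of $a$ with the abelianization of $c$ \cite[Proposition 4.3]{LA14}. Let $\tau$ generate a complement of wild inertia in the inertia group, and put $b=c_\tau$. Up to sign, and identifying roots of unity by means of $\tau$, the residue of $\alpha(x)$ is the character $\sigma\mapsto a_\sigma(b)$. By the Schur--Zassenhaus theorem, $\sigma\tau\sigma^{-1}$ and $\tau^{q(\sigma)}$ are conjugate in the inertia group for every $\sigma\in\Gamma_K$. Hence $b$ is conjugate to $\varphi_\sigma(b)$. So the condition implies that all residues vanish.

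Conversely, let $b$ be conjugate to $\varphi_\sigma(b)$. Choose a perfect field $\kappa_0\supset k$ whose Galois group is $\hat\Z$, with a generator above $\sigma$. The presentation of the tame Galois group of $K=\kappa_0((t))$ gives a cocycle $c$ with $c_\tau=b$. It lifts to a $G$-torsor, because $G\to G/G^0$ splits over $\kappa_0$. This torsor comes from a point $x\in V(K)$ by \cite[4.7]{BT}. If $\alpha$ is unramified, then $\alpha(x)=0$ by Lemma \ref{eval}, so $a_\sigma(b)=1$.
\end{proof}

\subsection{A cohomological formula for solvable groups}\label{sec solv}
Here all groups are defined over the field $F$ of Section \ref{sec local}. The following is an analogue of the theorems of Kneser, Douai and Borovoi for connected groups over $p$-adic fields (see \cite{Bor}).

\begin{thm}\label{solv}
Let $E$ be a solvable finite $F$-group of $p$-power order, and let $Z$ be a central subgroup of multiplicative type. The image of $\delta:H^1(F,E/Z)\to H^2(F,Z)$ consists of the classes $c$ such that $\chi_*c=0$ in $\Br F$ for all $\chi\in\hat E(F)$.
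\end{thm}

We first recall the commutative case. Since $\Gamma_F$ is a pro-$p$-group, the simple commutative $F$-groups of $p$-power order are $\mu_p$, $\alpha_p$ and $\Z/p$.

\begin{lem}\label{comm}
For a commutative $F$-group $B$ of $p$-power order, the map $H^2(F,B)\to\Hom(\hat B(F),\Br F)$ is injective. In particular $H^2(F,B)$ is finite, and it is zero if $B$ is unipotent.
\end{lem}

\begin{proof}
Cup product gives maps
\[u_i:H^i(F,\hat B)\to\Hom(H^{2-i}(F,B),\Br F).\]
It suffices to prove that $u_0$ is surjective and $u_1$ is injective. As $\Br F$ is divisible, the four lemmas show that this pair of properties is stable under extensions. So we may assume that $B$ is simple, and then $u_0$ is clearly surjective.

Over $\kappa((s))$ the pairings in degree one take values in $\kappa/\{u^p-u\}\simeq\Z/p$. Up to sign, they are $\res(a\,db/b)$ for $\Z/p\times\mu_p$ and $\res(a\,db)$ for $\alpha_p\times\alpha_p$. Indeed, the cup products are the classes of the cyclic algebras $[a,b)$ and $[ab,b)$, to which Schmid's formula applies (see \cite[XIV, \S5]{Se} and \cite[III.6]{Mi}). If $b$ is not a $p$-th power, then $db\neq0$ and a suitable $a$ gives any prescribed residue. A non-zero Artin--Schreier class is represented by a constant, or by a series with a pole of order $m$ prime to $p$. It pairs non-trivially with $s$ in the first case, and with some $1+us^m$ in the second. So $u_1$ is injective.
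\end{proof}

\subsubsection{Proof of Theorem \ref{solv}}
Every class in the image satisfies the condition. For the converse we prove a little more. Let $\Sigma\subset H^1(F,\Z/p)$ be a finite subgroup. Call $x\in H^1(F,E/Z)$ \emph{full} if $\psi_*x\notin\Sigma$ for each of the finitely many non-zero $F$-homomorphisms $\psi:E\to\Z/p$. This only depends on the induced $E/E^0$-torsor. We show by induction on the order of $E$ that, for every $\Sigma$, a class $c$ killed by the characters of $E$ is the coboundary of a full torsor.

\paragraph*{Step 1: $E$ is commutative.}
By Lemma \ref{comm}, $c$ dies in $H^2(F,E)$ and $H^2(F,Z)$ is finite. So $\delta^{-1}(c)$ is a coset of a subgroup of finite index in $H^1(F,E/Z)$. By the same lemma, each $\psi_*$ has finite cokernel in the infinite group $H^1(F,\Z/p)$. Thus $\psi_*^{-1}(\Sigma)$ has infinite index. By B.~H.~Neumann's lemma, finitely many such subgroups cannot cover $\delta^{-1}(c)$.

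\paragraph*{Step 2: two reductions.}
Assume from now on that $E$ is not commutative. We may replace $Z$ by the largest central subgroup $Z'$ of multiplicative type. Indeed, suppose that the image of $c$ in $H^2(F,Z')$ is the coboundary of a full $E/Z'$-torsor. This torsor lifts to an $E/Z$-torsor $x$, since $c$ dies in $H^2(F,Z'/Z)$. Then $c-\delta(x)$ is the coboundary of some $u\in H^1(F,Z'/Z)$, and $u\cdot x$ is a full torsor with coboundary $c$.

A minimal normal subgroup $U$ of $E$ is commutative. It is either infinitesimal unipotent, or \'etale, or of multiplicative type. In the last two cases $E^0$ acts trivially on it. Since $E/E^0$ is a $p$-group and $\Gamma_F$ is a pro-$p$-group, $U$ is then central and isomorphic to $\Z/p$ or $\mu_p$.

Suppose that some $U$ is unipotent. Then $U\cap Z=1$, and by induction there is a full $\bar x\in H^1(F,E/UZ)$ with coboundary $c$. It lifts to $x\in H^1(F,E/Z)$ because $H^2(F,{}_{\bar x}U)=0$. Every lift has coboundary $c$. If $U$ is infinitesimal, $x$ is full. If $U=\Z/p$, then $u\cdot x$ is full for all but finitely many $u\in H^1(F,U)$.

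So we may assume that every minimal normal subgroup of $E$ is a copy of $\mu_p$ contained in $Z$.

\paragraph*{Step 3: choice of a normal subgroup.}
There is an infinitesimal normal subgroup $N$ with $Z\subsetneq N\subsetneq E$. To see this, note first that $E^0\neq Z$. Otherwise $E$ would be geometrically the product of $Z$ and a constant group, and its derived subgroup would be a non-trivial \'etale normal subgroup. If $E^0\neq E$, take $N=E^0$. If $E^0=E$, let $N$ be the kernel of a map from $E$ onto a quotient of $E/Z$ of order $p$. Then $N\neq Z$, because a central extension of a group of order $p$ by a group of multiplicative type is commutative (apply \cite[\S23, Lemma 1]{Mu} to each geometric character of $Z$).

Let $N_1$ be the intersection of the kernels of the $E$-invariant $F$-characters of $N$. It is normal in $E$. It is non-trivial, since otherwise $N$ would be central and of multiplicative type. So $N_1\cap Z$ contains a subgroup $Z_1\simeq\mu_p$.

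\paragraph*{Step 4: twisting.}
Choose a finite Galois extension $L/F$ such that $\Gamma_L$ acts trivially on the geometric points of $E$ and of $\hat N$. Enlarge $\Sigma$ to contain $H^1(L/F,\Z/p)$. Put $Q=E/Z$. By induction applied to $E/Z_1$, there is a full $x\in H^1(F,Q)$ such that $c-\delta(x)$ comes from $H^2(F,Z_1)$.

Embed $Q$ in some $\GL_m$ and view $x$ as an $F$-point of $Y=Q\backslash\GL_m$. Consider the finite $Y$-scheme $\cS=Q\backslash(\GL_m\times\hat N)$, whose fibre at $x$ is the scheme of characters of ${}_xN$. Moving $x$ slightly changes neither $\delta(x)$ nor fullness. So we may assume that $x$ is as in Lemma \ref{general}.

The connected Galois cover $(Q^0\backslash\GL_m)_L\to Y$ has the $p$-group $Q(\bar F)\rtimes\Gal(L/F)$ as its group. By fullness, no non-zero homomorphism from this group to $\Z/p$ kills the monodromy at $x$. So the monodromy at $x$ is the whole group. Now $\cS$ is universally homeomorphic to the \'etale cover associated with the set $\hat N(\bar F)$. Hence a component of $\cS$ with an $F$-point above $x$ has separable degree one over $Y$. If it is generically \'etale, it is birational to $Y$.

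By Lemma \ref{generic}, every $F$-character of ${}_xN$ therefore comes from an $E$-invariant $F$-character of $N$. Such a character is trivial on $Z_1$, so it kills $c-\delta(x)$. By induction applied to ${}_xN$, there is $x'\in H^1(F,{}_xN/Z)$ with coboundary $c-\delta(x)$. The corresponding $Q$-torsor has coboundary $c$ by \eqref{twist}. It is full because $N$ is infinitesimal. \qed

\begin{cor}\label{dual}
Let $1\to Z\to E\to G\to1$ be a central extension of finite $F$-groups, with $Z=\mu_{p^n}$ and $G^0$ solvable. If $\delta$ is zero on $H^1(F,G)$, then $\iota:Z\to\gm$ extends to an $F$-character of $E$.
\end{cor}

\begin{proof}
The pro-$p$-group $\Gamma_F$ stabilizes a Sylow $p$-subgroup of $G/G^0$. Let $E_1\subset E$ be its inverse image, of index $m$ prime to $p$. If $\iota$ did not extend to $E_1$, all characters of $E_1$ would kill an element of order $p$ in $H^2(F,Z)\simeq\Z/p^n$. This element would be a coboundary by Theorem \ref{solv}. So $\iota$ extends to $E_1$. The determinant of the induced representation of $E$ restricts to $\iota^m$, and a power of it extends $\iota$.
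\end{proof}

\subsection{The formula at $p$}\label{sec main}
We return to an arbitrary field $k$ of characteristic $p$.

\begin{thm}\label{main}
Let $G$ be a finite $k$-group scheme embedded in a semisimple simply connected group $G'$, and let $V=G\backslash G'$. Let $R$ be an infinitesimal solvable normal subgroup of $G$, and let $h$ be the height of $G^0/R$. Then
\[\shac(k,M)\{p\}\subset(\brnr V/\Br k)\{p\}.\]
\begin{itemize}
\item[(a)] If $h=0$, that is, if $G^0=R$, the two groups are equal.
\item[(b)] Suppose that $h\geq1$, and that $k$ is perfect or $\Pi^{\mathrm{ab}}$ has order prime to $p$. Then the quotient of the two groups is killed by $p^{h-1}$. In particular they are equal if $h=1$.
\end{itemize}
\end{thm}

When $k$ is perfect, the largest solvable normal subgroup of $G^0$ is normalized by $G_{\mathrm{red}}$, so it can be taken as $R$.

\subsubsection{Proof of Theorem \ref{main}}
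\paragraph*{Step 1: the inclusion, and reduction to a procyclic Galois group.}
Let $\alpha\in\Br V$ vanish over every $k_\sigma$, and let $A\supset k$ be a discrete valuation ring of $k(V)$. Let $K$ be the fraction field of its henselization $A^h$, and $K^{\mathrm{nr}}$ the maximal unramified extension, with Galois group $\Delta$. Since $K^{\mathrm{nr}}\supset k^s$, the class $\alpha$ lies in $H^2(\Delta,(K^{\mathrm{nr}})^*)$. It vanishes on each procyclic subgroup of $\Delta$, whose fixed field contains some $k_\sigma$. So its image in $H^2(\Delta,\Z)=\Hom(\Delta,\Q/\Z)$ is zero. Thus $\alpha$ comes from $\Br A^h$, and from $\Br A$ by excision. This proves the inclusion.

Now let $\alpha\in\brnr V$ be normalized and $p$-primary. We must show that $\alpha$ in case (a), and $p^{h-1}\alpha$ in case (b), vanishes over every $k_\sigma$. This includes $k_1=k^s$, so the class will then be algebraic and lie in $\shac(k,M)$. By restriction and corestriction we may replace $\sigma$ by its $p$-part. So we may assume that $\Gamma_k$ is a procyclic pro-$p$-group, and prove the vanishing over $k$. Fix $\kappa$, $F$ and the extension \eqref{E} as in Section \ref{sec local}.

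\paragraph*{Step 2: proof of (a).}
Let $S\subset\hat E$ be the scheme of characters extending $\iota$. By \eqref{vanish} and Corollary \ref{dual}, $S(F)\neq\emptyset$ for every lifting. By Lemma \ref{lifting}, $S(k)\neq\emptyset$. Hence $\alpha=0$.

\paragraph*{Step 3: a family of solvable subgroups.}
We turn to (b). Let $N\subset G$ be the inverse image of the Frobenius kernel of $G/R$. Put $\fn=\Lie(N/R)$, and let $\tilde R\subset\tilde N$ be the inverse images of $R\subset N$ in $E$. Let $X$ be the open set of regular elements in the vector bundle $G\backslash(G'\times\fn)$ over $V$. (See Appendix \ref{app lie} for the terminology.)

A point of $X$ with values in a field is a pair $x=(v,\xi)$, where $v$ is a point of $V$ and $\xi\in{}_v\fn$ is regular. The nilpotent restricted subalgebra $\fc(\xi)$ defines a nilpotent subgroup of ${}_v(N/R)$. Its inverse image $H_x\subset{}_v\tilde N$ is solvable and contains $Z$. The $\fc(\xi)$ form a subbundle, so the $H_x$ form a finite locally free group scheme over $X$.

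Let $\cS\to X$ be the finite scheme of its characters extending $\iota$. Let $\Lambda$ be the set of geometric points of the generic fibre of $\cS$, and $W$ the image of $\Gamma_{k(X)}$ in the permutation group of $\Lambda$. After shrinking $X$, the group $W$ is that of a connected \'etale Galois cover $\tilde X\to X$, and $\cS_{\mathrm{red}}$ is universally homeomorphic to the \'etale cover associated with $\Lambda$.

\begin{lem}\label{unir}
The components of $\tilde X_{\bar k}$ are unirational.
\end{lem}

\begin{proof}
We work over $\bar k$ and pull back to $G'\times\fn$, where the twisting disappears. Let $\xi$ be the generic element of $\fn$ and $H_\xi\subset\tilde N$ the corresponding subgroup. Let $\theta$ be the restriction to $\tilde R$ of a geometric character of $H_\xi$. It is defined over $\bar k$. Its stabilizer in $N/R$ is a $\bar k$-subgroup whose Lie algebra contains $\xi$ after extension of scalars. So this stabilizer is $N/R$.

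Let $\theta_1,\dots,\theta_s$ be the $N$-invariant characters of $\tilde R$. Pushing out $\tilde N$ along $(\theta_i):\tilde R\to\gm^s$ gives a central extension of $N/R$ by $\gm^s$. Let $\fe$ be its Lie algebra, and $\tilde\xi$ the generic element of $\fe$, lying over $\xi$. Then $\fc(\tilde\xi)$ is the inverse image of $\fc(\xi)$. A character of $H_\xi$ extending $\theta_i$ induces a character of $\fc(\tilde\xi)$. It is determined by $i$ and this induced character, because $H_\xi/\tilde R$ has height $\leq1$.

By Lemma \ref{switch}, there is a unirational field $L\supset\bar k(\tilde\xi)$ whose Galois group fixes all these characters. So the dominant map $\Spec L(G')\to X_{\bar k}$ lifts to a component of $\tilde X_{\bar k}$. That component is unirational, and the others are isomorphic to it.
\end{proof}

\paragraph*{Step 4: $\iota$ extends to a $G$-invariant character of $\tilde N$.}
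Let $S$ be the finite $k$-scheme of such characters, and suppose that $S(k)=\emptyset$.

The cover $\tilde X$ stays connected over $\kappa$, and over $F$ for every lifting. By Lemma \ref{unir} and Proposition \ref{sylow}, for the constant lifting there is a point of $X(F)$ whose monodromy is a Sylow $p$-subgroup of $W$. The same then holds for all but finitely many of the liftings given by Lemma \ref{lifting}. Indeed, spread out the cover to an \'etale cover of a smooth scheme $\mathcal X$ over a finitely generated subring $A\subset k$. The map $\mathcal X(F)\to(\Spec A)(F)$ is open, and the monodromy is locally constant on $\mathcal X(F)$.

We can thus fix a lifting with $S(F)=\emptyset$, and a point $x=(v,\xi)\in X(F)$ with Sylow monodromy. After moving $x$ slightly, we may assume that it satisfies Lemma \ref{general} for $\cS_F$.

By \eqref{vanish} and \eqref{twist}, the coboundary is zero on $H^1(F,{}_vG)$, hence on $H^1(F,H_x/Z)$. By Corollary \ref{dual}, $\cS_F$ has an $F$-point above $x$. It lies on a generically \'etale component. This component corresponds to a $W$-orbit in $\Lambda$ containing a point fixed by a Sylow $p$-subgroup, so its degree $m$ is prime to $p$. The generic member $H$ of our family thus has a character extending $\iota$ over a separable extension of $F(X)$ of degree $m$. A suitable power of the product of its conjugates is a character $\chi$ of $H$ which extends $\iota$ and is defined over $F(X)$.

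Let $\eta$ be the generic point of $V_F$ and $K=F(\eta)$. Then $F(X)$ is the function field of the $K$-vector space ${}_\eta\fn$. So the restriction $\theta$ of $\chi$ to ${}_\eta\tilde R$ is defined over $K$. By Lemma \ref{generic} it is invariant under ${}_\eta G$. Pushing out ${}_\eta\tilde N$ along $\theta$ gives a central extension
\[1\to\gm\to\cE\to{}_\eta(N/R)\to1\]
over $K$. Let $\tilde\xi$ be the generic element of $\fe=\Lie\cE$. The character $\chi$ induces a character of $\fc(\tilde\xi)$, defined over $K(\tilde\xi)$, which is the identity on $\Lie\gm$. By Lemma \ref{focal} it extends to a $K$-character of $\fe$.

The kernel of this character is a restricted subalgebra complementary to $\Lie\gm$. Since $N/R$ has height one, $\cE$ splits. Thus $\theta$ extends to a $K$-character of ${}_\eta\tilde N$. Lemma \ref{generic} now gives $S(F)\neq\emptyset$, a contradiction.

\paragraph*{Step 5: end of the proof.}
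Push out $E$ along the character of $\tilde N$ just found. We get a central extension $\cE_1$ of $Q=G/N$ by $\gm$, whose class is $p$-primary and pulls back to $\alpha$. The group $Q^0$ has height $h-1$. So the $(h-1)$-th relative Frobenius of $\cE_1$ induces on $Q$ a map which factors through $G/G^0$. On $\gm$ it is the $p^{h-1}$-th power. Therefore $p^{h-1}\alpha$ comes from a $p$-primary central extension of $G/G^0$ by $\gm$.

This extension splits over $\bar k$, because $\bar k^*$ is uniquely $p$-divisible. It is therefore given by a class in $H^1(k,D)$, where $D$ is the $p$-primary part of the character scheme of $G/G^0$. The group $D$ is infinitesimal, so $H^1(k,D)=0$ if $k$ is perfect. If $\Pi^{\mathrm{ab}}$ has order prime to $p$, then $D$ is trivial. In both cases $p^{h-1}\alpha=0$. \qed

\begin{rem}
The argument cannot simply be repeated with $G/N$. The class found there becomes unramified on $V$, but we have not shown that it is itself unramified. For that one would need to lift wildly ramified $G/N$-torsors through a non-solvable group $N$. This is why the formula remains open for $h\geq2$.
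\end{rem}

\section{Applications of the results}\label{sec appl}

\subsection{Explicit computations}
Over a finite field we get the following extension of \cite[Th\'eor\`eme 4.5]{LA14}.

\begin{cor}\label{finite}
Let $k$ be finite or algebraically closed. Suppose that $G^0$ is an extension of a group of height $\leq1$ by a solvable group. Then $\brnr V$ has no $p$-torsion, and all of $\brnral V$ is given by Proposition \ref{tame}.
\end{cor}

\begin{proof}
Here $\Br k=0$, and $\shac(k,M)=0$ because $\Gamma_k$ is procyclic.
\end{proof}

For groups of height one we obtain the whole unramified Brauer group.

\begin{cor}
Let $\fg$ be a finite-dimensional restricted Lie algebra over any field $k$ of characteristic $p$, and let $G$ be the corresponding group. Then
\[\brnr V=\Br k\oplus\shac(k,M),\]
where $M$ is the group of linear forms $\lambda$ on $\fg\otimes k^s$ such that $\lambda([x,y])=0$ and $\lambda(x^{[p]})=\lambda(x)^p$. In particular $\brnr V=\Br k$ if $k$ is separably closed or if $\fg=[\fg,\fg]$.
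\end{cor}

\begin{proof}
The Frobenius argument of Step 5 shows that central extensions of $G$ by $\gm$ are killed by $p$. Apply Proposition \ref{ext} and Theorem \ref{main}.
\end{proof}

So over an algebraically closed field, the Brauer group gives no counterexample to Noether's problem in height one.

One might expect the norm formula to hold at $p$, with homomorphisms $\mu_{p^n}\to G$ in place of elements of $G$. This is false.

\begin{exa}
Let $p$ be odd and $k=\F_p$. Let $\fg$ have basis $e,f,z,w$, with $z$ and $w$ central and
\[[e,f]=z,\qquad e^{[p]}=f^{[p]}=0,\qquad z^{[p]}=z,\qquad w^{[p]}=w+z.\]
Then $M=\Z/p$, generated by the coordinate of $w$, and $\bral V=\Z/p$. The homomorphisms $\mu_p\to G_{\bar k}$ correspond to the elements $cz+dw$ with $d\in\F_p$ and $c^p=c-d$. Those with $d\neq0$ have Frobenius orbits of length $p$. So all norms are zero in $\Hom(M,\Z/p)$, and the norm formula would give $\brnral V=\Z/p$. By Corollary \ref{finite}, the group is in fact zero.
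\end{exa}

\subsection{Brauer--Manin obstruction to weak approximation}
\begin{cor}
Let $k$ be a global field of characteristic $p$. Suppose that $G^0$ is solvable or that $G$ has height one. Let $L/k$ be a finite Galois extension splitting $M$. Then every $p$-primary class of $\brnr V$ is constant on $V(k_v)$ whenever the decomposition group of $v$ in $L/k$ is cyclic.
\end{cor}

\begin{proof}
By Theorem \ref{main} we may assume that the class lies in $\shac(k,M)$. It is then inflated from a class of $H^1(L/k,M)$ which vanishes on every cyclic subgroup. So it vanishes over $k_v$.
\end{proof}

\appendix

\section{Local monodromy of unirational covers}\label{app cover}
Let $\kappa$ and $F$ be as in Section \ref{sec local}. The first half of the proof below adapts Ekedahl's argument that the fundamental group of a unirational variety has order prime to $p$, in the form based on \cite{Es}; see \cite[\S8]{CL}. A twisting argument similar to the second half appears in \cite{RV}.

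\begin{pro}\label{sylow}
Let $X$ be a smooth geometrically integral $\kappa$-variety. Let $\tilde X\to X$ be a connected finite \'etale Galois cover with group $W$, such that the components of $\tilde X_{\bar\kappa}$ are unirational. Then there is $x\in X(F)$ such that the image of the associated map $\Gamma_F\to W$ is a Sylow $p$-subgroup.
\end{pro}

\begin{proof}
Let $P\subset W$ be a Sylow $p$-subgroup, and let $\kappa'$ be the field of constants of $\tilde X$. The map $P\to\Gal(\kappa'/\kappa)$ is surjective; call its kernel $P_0$.

We use de Jong's theorem on Galois alterations \cite[5.13 and 5.15]{dJ}. It gives a connected smooth projective $\kappa$-scheme $X'$ with a faithful action of a finite group $\Delta$, a surjection $\Delta\to P$ with kernel $\Delta_0$, and an equivariant dominant rational map $X'\dashrightarrow\tilde X$, such that $\kappa(X')^{\Delta_0}$ is finite and purely inseparable over $\kappa(\tilde X)$. Put $Y=X'/\Delta_0$. The variety $\bar Y=Y\otimes_{\kappa'}\bar\kappa$ is projective and unirational.

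Write $\chi(\cdot)=\sum(-1)^i\dim H^i_c(\cdot,\Q_p)$ for the Euler characteristic in $p$-adic \'etale cohomology. It is additive over stratifications. We claim that $\chi(\bar Y)=1$.

We have $\bar Y=X_1/\Delta_1$, where $X_1$ is a component of $X'\otimes_{\kappa'}\bar\kappa$ and $\Delta_1$ is a finite group of automorphisms. So $H^i(\bar Y,\Q_p)=H^i(X_1,\Q_p)^{\Delta_1}$. Let $\eta$ be a geometric generic point of $X_1$ and $x_0$ a general closed point. Their images in $\bar Y$ are joined by a rational curve. Hence $\sum g\eta$ and $\sum gx_0$, summed over $g\in\Delta_1$, are rationally equivalent. By the argument of Bloch and Srinivas \cite{BS}, the sum of the graphs of the $g$ equals $X_1\times\sum gx_0$ plus a cycle supported on $D\times X_1$, for some divisor $D$, in the Chow group with rational coefficients.

Let these correspondences act on rational crystalline cohomology in degree $i>0$. The first term acts by zero. The second factors through the Gysin map from $H^{i-2}(D')(-1)$, where $D'$ is a smooth alteration of $D$. So its image has slopes $\geq1$. Therefore $\sum g^*$ kills the Frobenius invariants, which form $H^i(X_1,\Q_p)$ \cite[II.5]{Il}. This proves the claim.

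By Crew's theorem \cite[\S1]{Cr}, $\chi$ is multiplied by $p$ in an \'etale $\Z/p$-cover. Induction on the order of $P_0$, using central subgroups of order $p$, gives
\[\chi(\bar Y^{P_0})\equiv\chi(\bar Y)=1\pmod p.\]
The action of $P/P_0=\Gal(\kappa'/\kappa)$ descends $Y^{P_0}$ to a $\kappa$-scheme $Y_0$. Stratify $Y_0$ by connected normal subschemes. If a stratum is not geometrically connected, its geometric components are conjugate and their number is a multiple of $p$. So some stratum is geometrically integral, and it has a $\kappa$-point by our choice of $\kappa$.

We obtain a $P$-stable closed point of $Y$ lying over a $\kappa$-point of $X'/\Delta$. Let $x'\in X'$ lie above it. The stabilizer of $x'$ in $\Delta$ surjects onto $P$ and onto the $p$-group $\Gal(\kappa(x')/\kappa)$. So does a Sylow $p$-subgroup $P'$ of this stabilizer.

As $\Gamma_F$ is free pro-$p$ of infinite rank, the surjection $\Gamma_F\to\Gal(\kappa(x')/\kappa)$ lifts to a surjection $\rho:\Gamma_F\to P'$. The point $x'$ gives an $F$-point on the twist of $X'_F$ by $\rho$. This twist is smooth and $F$ is henselian, so every dense open subset of it has an $F$-point. Thus the twist of $\tilde X_F$ by $\Gamma_F\to P'\to P$ has an $F$-point. Its image in $X(F)$ has monodromy $P$.
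\end{proof}

\section{Two results on Cartan subalgebras}\label{app lie}
Let $\fe$ be a finite-dimensional restricted Lie algebra over a field $K$. For an element $\xi$, defined over any extension of $K$, let $\fc(\xi)$ be the generalized kernel of $\ad\xi$. It is the centralizer of $\xi^{[p]^m}$ for large $m$, hence a restricted subalgebra. We call $\xi$ \emph{regular} if $\dim\fc(\xi)$ is minimal. Then $\fc(\xi)$ is nilpotent \cite[VII, \S2, Th\'eor\`eme 1]{Bou}. An element $t$ is \emph{toral} if $t^{[p]}=t$. A \emph{character} is a linear form $\lambda$ which kills brackets and satisfies $\lambda(x^{[p]})=\lambda(x)^p$.

In this appendix $\xi$ is the generic element of $\fe$, with field of definition $K(\xi)$. The first lemma uses the toral switching of Winter \cite{Wi}, later extended by Wilson and Premet. The schemes of tori and their monodromy groups were studied by Farnsteiner and Voigt; see \cite{BFS}.

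\begin{lem}\label{switch}
Let $K$ be algebraically closed and let $\Omega$ be an algebraic closure of $K(\xi)$. There is a finite extension $L\subset\Omega$ of $K(\xi)$, unirational over $K$, such that $\mathrm{Aut}(\Omega/L)$ fixes every character of $\fc(\xi)\otimes\Omega$.
\end{lem}

\begin{proof}
The toral elements of the nilpotent algebra $\fc(\xi)\otimes\Omega$ are central, so they form a finite set $\{t_1,\dots,t_r\}$. For every $y$ in this algebra, some $y^{[p]^m}$ is a linear combination of them. So a character is determined by its values on the $t_i$, and these lie in $\F_p$. It remains to show that $L=K(\xi,t_1,\dots,t_r)$ is unirational.

Let $T$ be the scheme of $r$-tuples of commuting toral elements of $\fe$. The centralizer of a tuple is the image of the idempotent $\prod(1-(\ad t_i)^{p-1})$, so the centralizers form a vector bundle over $T$. Its projection to $\fe$ has finite fibre over $\xi$. Hence $L$ is the function field of this bundle over an irreducible component $C$ of $T$. It suffices to show that $C$ is unirational.

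Let $K'\supset K$ be a perfect field and $t=(t_i)\in T(K')$. Decompose $\fe\otimes K'$ into weight spaces $\fe_\gamma$, with $\gamma\in\F_p^r$. A tangent vector $(u_i)$ to $T$ at $t$ satisfies $(\ad t_i)^{p-1}u_i=u_i$ and $[t_i,u_j]=[t_j,u_i]$. So the tangent space is spanned by the vectors $(\gamma_ie)_i$ with $\gamma\neq0$ and $e\in\fe_\gamma$.

Fix such an $e$. Let $\mathfrak a$ be the span of the $e^{[p]^m}$ for $m\geq1$. It is abelian and commutes with $e$ and the $t_i$. The group
\[J=\{(c,y)\in\ga\times\mathfrak a:\ y-y^{[p]}=c^pe^{[p]}\}\]
is \'etale over $\ga$, with tangent space $y=0$ at the origin. As $K'$ is perfect, $J^0\simeq\ga$. Jacobson's formula gives
\[(t_i+\gamma_ice)^{[p]}=t_i+\gamma_ice+\gamma_ic^pe^{[p]}.\]
So the elements $t_i+\gamma_i(ce+y)$ are toral, and they commute. We get a morphism $\mathbb{A}^1_{K'}\to T$ through $t$ with tangent direction $(\gamma_ie)_i$.

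Among the closed unirational subvarieties of $C$ which lie in no other component of $T$, choose one, $U$, of maximal dimension. There is a point $t\in U(K')$ over the generic point of $U$, where $K'$ is the perfect closure of a rational function field over $K$. If $U\neq C$, one of the curves above is not tangent to $U$ at $t$. The closure of its image in $T$ is unirational and strictly contains $U$. It lies in $C$, which contradicts the choice of $U$.
\end{proof}

\begin{lem}\label{focal}
Let $K$ be any field of characteristic $p$. Every character $\chi$ of $\fc(\xi)$ defined over $K(\xi)$ is the restriction of a character of $\fe$ defined over $K$.
\end{lem}

\begin{proof}
Put $\lambda=\chi(\xi)\in K(\xi)$. Let $f(T,\xi)$ be the characteristic polynomial of left multiplication by $\xi$ on the restricted enveloping algebra of $\fe$. It is monic in $T$ and homogeneous in $(T,\xi)$. The relation $f(\xi,\xi)=0$ holds in the restricted enveloping algebra of $\fc(\xi)$, to which $\chi$ extends. So $f(\lambda,\xi)=0$. Thus $\lambda$ is a polynomial, and $T-\lambda$ divides a homogeneous polynomial. Hence $\lambda$ is a linear form on $\fe$.

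To check its properties, we may assume that $K$ is algebraically closed. Spread out $\chi$ to characters $\chi_x$ of $\fc(x)$, for $x$ in a dense open set $U$ of regular elements. If $y\in\fc(x)\cap U$, then $\fc(y)=\fc(x)$, since $\fc(x)$ is nilpotent and the dimensions agree. The morphism $y\mapsto\chi_y$ takes finitely many values on the irreducible variety $\fc(x)\cap U$, so it is constant. Therefore $\chi_x(y)=\chi_y(y)=\lambda(y)$. This shows that $\lambda$ restricts to $\chi_x$ on $\fc(x)$, and hence to $\chi$ on $\fc(\xi)$.

In particular $\lambda(x^{[p]})=\lambda(x)^p$ on $U$, hence on $\fe$. Differentiating this identity gives $\lambda((\ad x)^{p-1}y)=0$ for all $x,y$. So $\lambda$ vanishes on the Fitting complement of $\fc(x)$ for $\ad x$. For $x\in U$ it also vanishes on $[x,\fc(x)]$, and hence on $[x,\fe]$. By density, $\lambda([\fe,\fe])=0$.
\end{proof}

\begin{thebibliography}{BDH}
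\small
\bibitem[BM]{BM} S. Blinstein, A. Merkurjev, Cohomological invariants of algebraic tori, \emph{Algebra Number Theory} 7 (2013).
\bibitem[BS]{BS} S. Bloch, V. Srinivas, Remarks on correspondences and algebraic cycles, \emph{Amer. J. Math.} 105 (1983).
\bibitem[Bog]{Bog} F. A. Bogomolov, The Brauer group of quotient spaces by linear group actions, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 51 (1987).
\bibitem[BFS]{BFS} J.-M. Bois, R. Farnsteiner, B. Shu, Weyl groups for non-classical restricted Lie algebras and the Chevalley restriction theorem, arXiv:1003.4358.
\bibitem[Bor]{Bor} M. Borovoi, Abelianization of the second nonabelian Galois cohomology, \emph{Duke Math. J.} 72 (1993).
\bibitem[BDH]{BDH} M. Borovoi, C. Demarche, D. Harari, Complexes de groupes de type multiplicatif et groupe de Brauer non ramifi\'e des espaces homog\`enes, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013).
\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 7 et 8.
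\bibitem[BT]{BT} F. Bruhat, J. Tits, Groupes alg\'ebriques sur un corps local III, \emph{J. Fac. Sci. Univ. Tokyo} 34 (1987).
\bibitem[Ce]{Ce} K. \v{C}esnavi\v{c}ius, Purity for the Brauer group, \emph{Duke Math. J.} 168 (2019).
\bibitem[CL]{CL} A. Chambert-Loir, Points rationnels et groupes fondamentaux : applications de la cohomologie $p$-adique, S\'eminaire Bourbaki, arXiv:math/0303052.
\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, Groupe de Brauer non ramifi\'e de quotients par un groupe fini, \emph{Proc. Amer. Math. Soc.} 142 (2014).
\bibitem[CTK]{CTK} J.-L. Colliot-Th\'el\`ene, B. Kunyavski\u{\i}, Groupe de Brauer non ramifi\'e des espaces principaux homog\`enes de groupes lin\'eaires, \emph{J. Ramanujan Math. Soc.} 13 (1998).
\bibitem[Cr]{Cr} R. Crew, Etale $p$-covers in characteristic $p$, \emph{Compositio Math.} 52 (1984).
\bibitem[DG]{DG} M. Demazure, P. Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.
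\bibitem[Es]{Es} H. Esnault, Varieties over a finite field with trivial Chow group of $0$-cycles have a rational point, \emph{Invent. Math.} 151 (2003).
\bibitem[FJ]{FJ} M. Fried, M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.
\bibitem[Gi]{Gi} J. Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.
\bibitem[HW]{HW} Y. Harpaz, O. Wittenberg, The Massey vanishing conjecture for number fields, arXiv:1904.06512.
\bibitem[Il]{Il} L. Illusie, Complexe de de Rham--Witt et cohomologie cristalline, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 12 (1979).
\bibitem[dJ]{dJ} A. J. de Jong, Families of curves and alterations, \emph{Ann. Inst. Fourier} 47 (1997).
\bibitem[Lag]{Lag} L. Lagarde, Unramified Brauer groups of homogeneous spaces with finite stabilisers and the Grunwald problem, arXiv:2506.02600.
\bibitem[LS]{LS} D. Loughran, T. Santens, Malle's conjecture and Brauer groups of stacks, arXiv:2412.04196.
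\bibitem[LA14]{LA14} G. Lucchini Arteche, Groupe de Brauer non ramifi\'e des espaces homog\`enes \`a stabilisateur fini, \emph{J. Algebra} 411 (2014), arXiv:1310.3663.
\bibitem[LA15]{LA15} G. Lucchini Arteche, Groupe de Brauer non ramifi\'e alg\'ebrique des espaces homog\`enes, \emph{Transform. Groups} 20 (2015).
\bibitem[LA19]{LA19} G. Lucchini Arteche, The unramified Brauer group of homogeneous spaces with finite stabilizer, \emph{Trans. Amer. Math. Soc.} 372 (2019).
\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic Duality Theorems}, 2nd ed., 2006.
\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian Varieties}, Oxford Univ. Press, 1970.
\bibitem[Ot]{Ot} S. Otabe, On retract rationality for finite connected group schemes, arXiv:2409.08604.
\bibitem[RV]{RV} Z. Reichstein, A. Vistoli, Essential dimension of finite groups in prime characteristic, \emph{C. R. Math.} 356 (2018).
\bibitem[San]{San} J.-J. Sansuc, Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres, \emph{J. reine angew. Math.} 327 (1981).
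\bibitem[Se]{Se} J.-P. Serre, \emph{Corps locaux}, Hermann, 1968.
\bibitem[UDF]{UDF} \emph{Unramified differential forms and the Noether problem in positive characteristic}, preprint, arXiv:2612.37591.
\bibitem[Wi]{Wi} D. J. Winter, On the toral structure of Lie $p$-algebras, \emph{Acta Math.} 123 (1969).
\end{thebibliography}

\end{document}
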